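\documentclass[letterpaper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}

\newcommand{\p}{\mathbf{Pr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gl}{\gamma'_{\ell}}
\newcommand{\gll}{\gamma'_{\ell\ell}}

\title{A clique version of the superlocal Reed bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edwards and King proved that the fractional chromatic number of a graph is at most the largest average of $\frac12(d(v)+1+\omega(v))$ over the two ends of an edge. They conjectured that the edge can be replaced by a maximal clique. We strengthen their theorem to a bound that takes a harmonic mean over each maximal clique. This bound is never worse than theirs and can be better by an unbounded factor. Rounded up, it bounds the chromatic number of line graphs and of graphs with stability number two. We then disprove the conjecture: if the arithmetic mean is at most $k$ on every maximal clique, the fractional chromatic number can have order $k^2/\log k$, and this is the worst case. Finally, we show that $\frac23(d(v)+1)+\frac13\omega(v)$ may be averaged over an entire subgraph, and that its reciprocal can always be met as a local demand. This is a step towards a conjecture of Kelly and Postle.
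\end{abstract}

\section{Introduction}

Graphs in this paper are finite, simple and nonempty, and our notation follows \cite{ek}. Thus $\omega$, $\Delta$, $\chi$ and $\chi_f$ are the clique number, maximum degree, chromatic number and fractional chromatic number, and $G|S$ is the subgraph induced by $S$. A vertex $v$ has degree $d(v)$, neighbourhood $N(v)$ and closed neighbourhood $\tilde N(v)$, and $\omega(v)$ is the size of a largest clique through $v$. A subscript indicates the graph when necessary. For a function $y$ on the vertices we write $y(S)=\sum_{v\in S}y(v)$.

Our starting point is the following conjecture \cite{reed}.

\begin{conjecture}[Reed's Conjecture]
Every graph satisfies $\chi\le\lceil\frac12(\Delta+1+\omega)\rceil$.
\end{conjecture}

Reed proved the fractional relaxation, with no rounding, and McDiarmid noticed that the bound can be evaluated one vertex at a time (see \cite[Chapter 21]{mr} and \cite[Chapter 2]{king}). Set $\gl(v)=\frac12(d(v)+1+\omega(v))$.

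\begin{theorem}[Local bound]\label{thm:local}
Every graph $G$ satisfies $\chi_f(G)\le\max_v\gl(v)$.
\end{theorem}

Edwards and King \cite{ek} improved this by passing from vertices to edges. Let $\gll(G)$ be the maximum of $\frac12(\gl(u)+\gl(v))$ over all edges $uv$.

\begin{theorem}[Superlocal bound]\label{thm:ek}
Every graph $G$ with an edge satisfies $\chi_f(G)\le\gll(G)$.
\end{theorem}

They also proposed passing from edges to cliques \cite[Conjecture 4]{ek}. Let $\kappa(G)$ be the maximum of $\frac1{|C|}\sum_{v\in C}\gl(v)$ over all maximal cliques $C$.

\begin{conjecture}[Edwards and King]\label{con:ek}
Every graph $G$ satisfies $\chi_f(G)\le\kappa(G)$.
\end{conjecture}

We know of no earlier strengthening of Theorem \ref{thm:ek}, and of no earlier resolution of Conjecture \ref{con:ek}. Later work has localized Theorem \ref{thm:local} in other ways. Pirot and Sereni \cite{ps} give a single fractional colouring that obeys the local bound on every subset of the vertices. Kelly and Postle \cite{kp} ask that each vertex be served according to its own value of $\gl$.

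\begin{conjecture}[Kelly and Postle]\label{con:kp}
Every graph has a random stable set that contains each vertex $v$ with probability at least $1/\gl(v)$.
\end{conjecture}

They prove this for perfect graphs, and for graphs in which $\omega(v)$ is at most a small power of $d(v)$ for every $v$. Much larger probabilities are attainable when the clique number is bounded \cite{ddmns}. For arbitrary graphs, the best guarantees known to us are $1/(d(v)+1)$ and, subject to the obvious constraints on cliques, $1/(d(v)+\frac12)$ \cite{kp,kpbrooks}.

\subsection{The clique strengthening}

The inequality $\gl(v)\le k$ can be written as $2k-1-d(v)\ge\omega(v)$, so we think of $2k-1-d(v)$ as the room that $v$ has for a clique. Theorem \ref{thm:local} needs enough room at every vertex. Conjecture \ref{con:ek} asks only for enough room in the arithmetic mean over each maximal clique. We show that the harmonic mean suffices. To accommodate vertices with little or no room, we let a stable set of vertices begin collecting colour early.

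A \emph{head start} is a function $c:V(G)\to[0,1]$ whose support is a stable set. Given a head start and a real number $k\ge1$, put
\[
\hat c(v)=\max_{u\in\tilde N(v)}c(u)\qquad\text{and}\qquad r(v)=2k-1-d(v)-\hat c(v).
\]
We call $G$ \emph{$k$-admissible} if it has a head start such that $r(v)>0$ whenever $c(v)<1$, and every maximal clique $C$ satisfies
\begin{equation}\label{eq:adm}
\sum_{v\in C:\ c(v)<1}\frac{1-c(v)}{r(v)}\le1 .
\end{equation}
Inequality (\ref{eq:adm}) then holds for all cliques. Hence admissibility is preserved when we take an induced subgraph or increase $k$. Our main result is the following.

\begin{theorem}[Clique bound]\label{thm:main}
Every $k$-admissible graph $G$ satisfies $\chi_f(G)\le k$.
\end{theorem}

Taking $c=0$, we see that $\chi_f(G)\le k$ whenever $2k-1>\Delta$ and
\begin{equation}\label{eq:harm}
\sum_{v\in C}\frac1{2k-1-d(v)}\le1\qquad\text{for every maximal clique }C .
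\end{equation}
In words, the harmonic mean of the room over $C$ should be at least $|C|$. A different choice of $c$ shows that Theorem \ref{thm:main} contains Theorem \ref{thm:ek}. For an edge $uv$, with its ends named so that $\gl(u)\le\gl(v)$, let
\[
\gamma^*(uv)=\gl(u)+\min\Big\{\frac12,\ \frac{\gl(v)-\gl(u)}{\omega(v)}\Big\},
\]
and let $\gamma^*(G)$ be the maximum of $\gamma^*(uv)$ over all edges. Since $\omega(v)\ge2$, we have $\gamma^*(G)\le\gll(G)$.

\begin{proposition}\label{prop:edge}
Every graph $G$ with an edge is $\gamma^*(G)$-admissible. In particular $\chi_f(G)\le\gamma^*(G)\le\gll(G)$.
\end{proposition}

So the larger of the two values on an edge never contributes more than $\frac12$. The following examples show that Theorem \ref{thm:main} gains more than this. In the first two, the centre gets $c=1$ and all other vertices get $c=0$.
\begin{itemize}
\item The star $K_{1,m}$ is $2$-admissible, while $\gll=(m+7)/4$.
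\item The wheel with five spokes is $\frac72$-admissible, which gives $\chi_f$ exactly. Here $\gamma^*=\frac{23}6$ and $\gll=4$.
\item Take $K_m$ with $m\ge2$, and attach $m$ pendant vertices to each of two of its vertices. Then (\ref{eq:harm}) holds with $k=m+\sqrt{m/2}$, while $\gamma^*=\gll=\frac32m$.
\end{itemize}

We prove Theorem \ref{thm:main} and Proposition \ref{prop:edge} in Section \ref{sec:main}, and draw some consequences for $\chi$ in Section \ref{sec:int}. In Section \ref{sec:false} we show that the harmonic mean cannot be replaced by the arithmetic mean, and determine by how much Conjecture \ref{con:ek} fails.

\begin{theorem}\label{thm:false}
There are constants $a,b>0$ such that the following hold for every sufficiently large integer $k$.
\begin{enumerate}
\item[(a)] Some graph $G$ has $\kappa(G)\le k$ and $\chi_f(G)\ge ak^2/\ln k$.
\item[(b)] Every graph $G$ with $\kappa(G)\le k$ has $\chi(G)\le bk^2/\ln k$.
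\end{enumerate}
\end{theorem}

Arithmetic means do work over larger sets if we accept weaker coefficients. Put
\[
\tau(v)=\tfrac23(d(v)+1)+\tfrac13\omega(v).
\]

\begin{theorem}[Averaged bounds]\label{thm:avg}
Every graph $G$ has the following properties.
\begin{enumerate}
\item[(a)] Some induced subgraph $H$ satisfies $\chi_f(G)\le\frac1{|V(H)|}\sum_{v\in V(H)}\tau_H(v)$.
\item[(b)] Some random stable set contains each vertex $v$ with probability $1/\tau(v)$.
\item[(c)] If $\tau$ has average at most $k$ on every maximal clique and on every closed neighbourhood, then $\chi_f(G)\le k$.
\end{enumerate}
\end{theorem}

Part (a) gives $\chi_f\le\frac23(\mathrm{mad}+1)+\frac13\omega$, where $\mathrm{mad}$ is the maximum average degree of a subgraph. Part (b) is Conjecture \ref{con:kp} with coefficients $\frac23,\frac13$ in place of $\frac12,\frac12$. The closest earlier results of these two types are those of Kelly and Postle on list colouring \cite{kplocal,kpdensity}, which put a much smaller coefficient on $\omega$ and need additional hypotheses. We prove Theorem \ref{thm:avg} in Section \ref{sec:avg}.

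\section{Proving the clique bound}\label{sec:main}

Recall that $\chi_f(G)$ is the least total weight of a nonnegative weighting of the stable sets of $G$ in which the sets containing any given vertex have weight $1$ altogether.

We use Reed's algorithm \cite{mr}, as do the proofs of Theorems \ref{thm:local} and \ref{thm:ek}. It spreads weight over the maximum stable sets of the part of the graph that still needs colour. Running the algorithm with a distribution other than the uniform one is an established idea; see \cite{djkp,ps}. Our distribution favours vertices with little room, and we also arrange for the head start. The next lemma is a biased form of the exchange argument in \cite[\S2.2]{king}.

\begin{lemma}\label{lem:bias}
Let $y$ be a positive function on $V(G)$ such that $y(C)\le1$ for every clique $C$. Choose a maximum stable set $S$ of $G$ with probability proportional to $\prod_{u\in S}y(u)$. Then every vertex $v$ satisfies
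\[
\E(|S\cap N(v)|)+\Big(1+\frac1{y(v)}\Big)\p(v\in S)\ge2 .
\]
\end{lemma}

\begin{proof}
Let $p=\p(v\in S)$ and $q=\p(|S\cap N(v)|=1)$. If $v\notin S$ then $S$ meets $N(v)$, so
\begin{equation}\label{eq:count}
\E(|S\cap N(v)|)\ge2(1-p)-q .
\end{equation}
For a maximum stable set $T$ containing $v$, let $K_T$ be the set of vertices whose only neighbour in $T$ is $v$. Two nonadjacent vertices of $K_T$ could replace $v$ and enlarge $T$. Hence $K_T\cup\{v\}$ is a clique, and $y(K_T)\le1-y(v)$.

Every maximum stable set with exactly one vertex in $N(v)$ has the form $(T\setminus\{v\})\cup\{u\}$ for some such $T$ and some $u\in K_T$. Its probability is $y(u)/y(v)$ times that of $T$. Therefore
\[
q\le\sum_{T\ni v}\p(S=T)\,\frac{y(K_T)}{y(v)}\le\Big(\frac1{y(v)}-1\Big)p .
\]
Substituting this into (\ref{eq:count}) proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a head start $c$ showing that $G$ is $k$-admissible. For each vertex with $c(v)<1$, let $y(v)=(1-c(v))/r(v)$. Starting from zero, we add weight to stable sets at total rate $1$ during the time interval $[0,k]$. At time $t$ we proceed as follows.
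\begin{enumerate}
\item Let $J_t=\{v: c(v)>t\}$.
\item Call $v$ \emph{active} if $t\ge\hat c(v)$ and the sets containing $v$ have so far received total weight less than $1$. Let $A_t$ be the set of active vertices.
\item Let $S_t$ be the random maximum stable set of $G|A_t$ described in Lemma \ref{lem:bias}, with $S_t=\emptyset$ if $A_t=\emptyset$.
\item For each $S\subseteq A_t$, add weight to $S\cup J_t$ at rate $\p(S_t=S)$.
\end{enumerate}
The set $J_t$ is stable, and no active vertex is in $J_t$ or has a neighbour there. So only stable sets receive weight. As $k\ge1$, a vertex $v$ receives exactly $c(v)$ through membership of the sets $J_t$, and it does so before it can become active. Thus a vertex with $c(v)=1$ is never active, so $y$ is defined on $A_t$, and by (\ref{eq:adm}) the lemma applies. The sets $J_t$ and $A_t$ change only when $t$ reaches a value of $c$ or the weight on some vertex reaches $1$. The process therefore has finitely many phases, with constant rates in each.

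Let $a(v)=\int_0^k\p(v\in S_t)\,dt$. The final weight on $v$ is $c(v)+a(v)$, which is at most $1$. Suppose that $a(v)<1-c(v)$ for some $v$. Then $v$ is active at all times in $[\hat c(v),k]$. Integrating the inequality of Lemma \ref{lem:bias} over this interval gives
\begin{align*}
2(k-\hat c(v))&\le\sum_{u\in N(v)}a(u)+\Big(1+\frac1{y(v)}\Big)a(v)\\
&<\sum_{u\in\tilde N(v)}(1-c(u))+r(v)\\
&\le d(v)+1-\hat c(v)+r(v)\ =\ 2(k-\hat c(v)),
\end{align*}
which is impossible. So every vertex ends with weight exactly $1$, and the total weight used is $k$.
\end{proof}

It remains to choose the head start that recovers the superlocal bound.

\begin{proof}[Proof of Proposition \ref{prop:edge}]
Let $k=\gamma^*(G)$, so $k\ge2$, and let $I=\{s:\gl(s)>k\}$. Every edge has an end with $\gl\le k$, so $I$ is stable. No vertex of $I$ is isolated, so $\omega(s)\ge2$ for $s\in I$. Define
\[
c(s)=\min\Big\{1,\ \frac{2(\gl(s)-k)}{\omega(s)-1}\Big\}\quad\text{for }s\in I,
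\]
and let $c$ vanish elsewhere. Every vertex satisfies
\[
r(v)=\omega(v)+2(k-\gl(v))-\hat c(v).
\]
We claim that $r(v)\ge(1-c(v))\,\omega(v)$ whenever $c(v)<1$. This makes $r(v)$ positive and each term of (\ref{eq:adm}) at most $1/\omega(v)\le1/|C|$, so the claim implies the proposition.

If $s\in I$ and $c(s)<1$, then $\hat c(s)=c(s)$ and $2(\gl(s)-k)=(\omega(s)-1)c(s)$. Hence $r(s)=(1-c(s))\,\omega(s)$.

Now let $u\notin I$. Then $k\ge\gl(u)$, and it suffices to show that $2(k-\gl(u))\ge c(s)$ for each neighbour $s\in I$ of $u$. Since $k\ge\gamma^*(us)$, either
\[
k-\gl(u)\ge\tfrac12\qquad\text{or}\qquad\omega(s)(k-\gl(u))\ge\gl(s)-\gl(u).
\]
In the first case $2(k-\gl(u))\ge1\ge c(s)$. The second inequality rearranges to $(\omega(s)-1)(k-\gl(u))\ge\gl(s)-k$, which again gives $2(k-\gl(u))\ge c(s)$.
\end{proof}

\noindent{\bf Remark:} Condition (\ref{eq:harm}) is close to the conjectured one when degrees vary moderately. Let $C$ be a clique of size $m$ whose degrees have mean $\bar d$ and variance $\sigma^2$, and suppose none exceeds $\bar d+m/2$. Then the inequality in (\ref{eq:harm}) holds for $C$ with $k=\frac12(\bar d+1+m)+\sigma^2/m$. Indeed, with $M=m+2\sigma^2/m$ and $x_v=d(v)-\bar d$, we have
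\[
\sum_{v\in C}\frac1{M-x_v}=\frac mM+\sum_{v\in C}\frac{x_v^2}{M^2(M-x_v)}\le\frac mM+\frac{2\sigma^2}{M^2}\le1 .
\]

\section{Some consequences for integer colouring}\label{sec:int}

Edwards and King proved that $\chi\le\lceil\gll\rceil$ for quasi-line graphs, which include circular interval graphs and line graphs, and for graphs with stability number at most two. We obtain the stronger bound for three of these classes.

\begin{theorem}\label{thm:int}
Let $G$ be a circular interval graph, the line graph of a multigraph, or a graph with $\alpha(G)\le2$. If $G$ is $k$-admissible, then $\chi(G)\le\lceil k\rceil$.
\end{theorem}

Besides Theorem \ref{thm:main} we need one observation.

\begin{lemma}\label{lem:clique}
In a $k$-admissible graph, every clique $C$ with $|C|\ge2$ contains a vertex $v$ with $d(v)+|C|<2k$.
\end{lemma}

\begin{proof}
Suppose not, and let $a=c(C)$. At most one vertex of $C$ is in the support of $c$, so $\hat c(v)\ge a$ and hence $r(v)\le|C|-1-a$ for all $v\in C$. Some vertex of $C$ has $c(v)=0$, so $|C|-1-a>0$. The left side of (\ref{eq:adm}) is then at least $(|C|-a)/(|C|-1-a)>1$, a contradiction.
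\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Circular interval graphs satisfy $\chi=\lceil\chi_f\rceil$ by a theorem of Niessen and Kind \cite{nk}, so for them Theorem \ref{thm:main} suffices. For the other two classes we may assume that $k$ is an integer and that $\chi(G)>k$. Passing to a minimal induced subgraph with this property, we may assume that $G$ is vertex-critical with $\chi(G)=k+1$. Then $G$ has minimum degree at least $k$. Also $2\le\chi_f(G)\le k$, by Theorem \ref{thm:main}.

\vspace{.5em}\noindent{\bf Case 1}: $G$ is the line graph of a multigraph $M$.

The Goldberg--Seymour conjecture, proved by Chen, Jing and Zang \cite{cjz}, states that $\chi(G)\le\max\{\Delta(M)+1,\lceil\chi_f(G)\rceil\}$. So $\Delta(M)\ge k$, and $G$ has a clique of size $k$. All of its vertices have degree at least $k$, contrary to Lemma \ref{lem:clique}.

\vspace{.5em}\noindent{\bf Case 2}: $\alpha(G)\le2$.

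Write $G$ as the join of graphs $G_1,\dots,G_t$ with connected complements. Each $G_i$ is vertex-critical. By a theorem of Gallai \cite{gallai}, a vertex-critical graph with connected complement has at least $2\chi-1$ vertices. Hence $n=|V(G)|\ge2k+2-t$. Since $n/2\le\chi_f(G)\le k$, we have $t\ge2$.

If $G_i$ is a single vertex, let $C_i=V(G_i)$. Otherwise choose a vertex of $G_i$ with the most non-neighbours, and let $C_i$ be the set of these non-neighbours. Each $C_i$ is a nonempty clique, so $C=C_1\cup\dots\cup C_t$ is a clique with $|C|\ge2$. For $v\in C_i$ we have $d(v)\ge n-1-|C_i|$ and $|C|\ge|C_i|+t-1$. Thus $d(v)+|C|\ge n+t-2\ge2k$, again contrary to Lemma \ref{lem:clique}.
\end{proof}

\section{Refuting the arithmetic mean}\label{sec:false}

To make $\kappa$ small we take a triangle-free graph with large fractional chromatic number and place each of its edges in a large clique of vertices of low degree. For the degrees to stay under control, one new clique must serve many edges. We therefore assemble the triangle-free graph from complete bipartite pieces, using Erd\H{o}s's deletion method \cite{erdos}.

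\begin{lemma}\label{lem:random}
Let $s\ge100$ be an integer and let $t=\lceil5\ln s\rceil$. There is a triangle-free graph $H$ with $\chi_f(H)\ge s^2/(2t)$, together with a family of subsets of $V(H)$, called blocks, such that
\begin{itemize}
\item every block has at most $2s$ vertices, and every vertex is in at most $8s$ blocks;
\item $H$ is the union of one complete bipartite graph on each block, with at most $s$ vertices on each side.
\end{itemize}
Here empty sides and vertices in no block are allowed.
\end{lemma}

\begin{proof}
Let $\rho=t/s^2$, and note that $2s\rho<\frac12$. Let $n$ be a multiple of $s^2$ that is sufficiently large in terms of $s$. Independently for $i=1,\dots,n$, choose a uniformly random ordered pair $(X_i,Y_i)$ of disjoint $s$-subsets of $\{1,\dots,n\}$. Form a graph $F$ on $\{1,\dots,n\}$ by making $X_i$ complete to $Y_i$ for every $i$, and call the sets $X_i\cup Y_i$ blocks.

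Fix a set $A$ of $\rho n$ vertices. As $n\to\infty$, the probability that $|A\cap X_i|=|A\cap Y_i|=1$ tends to
\[
s^2\rho^2(1-\rho)^{2s-2}\ge s^2\rho^2(1-2s\rho)>\tfrac12t\rho .
\]
So for large $n$ the set $A$ is stable with probability at most $\exp(-t\rho n/2)$. The number of choices for $A$ is at most $(e/\rho)^{\rho n}\le\exp(2\rho n\ln s)$. Since $t\ge5\ln s$, we have $\alpha(F)<\rho n$ with probability tending to $1$.

A given block contains $j$ given vertices with probability at most $(2s/n)^j$. The three edges of a triangle cannot all come from one bipartite graph. So if three vertices form a triangle, then either their three pairs lie in three distinct blocks, or one block contains all three vertices and another contains two of them. The expected number of triangles is therefore at most
\[
\binom n3\Big(n^3\Big(\frac{2s}n\Big)^6+3n^2\Big(\frac{2s}n\Big)^5\Big)\le(2s)^6 .
\]
By Markov's inequality, for large $n$ some outcome has $\alpha(F)<\rho n$ and at most $n/4$ triangles.

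The block sizes sum to $2sn$, so at most $n/4$ vertices lie in more than $8s$ blocks. Delete these vertices and one vertex from each triangle. Let $H$ be the remaining graph, and restrict the blocks to $V(H)$. Then $|V(H)|\ge n/2$, and $\chi_f(H)\ge|V(H)|/\alpha(H)\ge1/(2\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:false}(a)]
Take $H$ from Lemma \ref{lem:random}, with blocks $B_1,\dots,B_n$. For each $i$, add a clique $Z_i$ of $s$ new vertices and make it complete to $B_i$. Call the resulting graph $G$.

Let $C$ be a maximal clique of $G$. If $C$ meets some $Z_i$, then it consists of all of $Z_i$ and at most two vertices of $H$. If not, then $C$ is a vertex or an edge of $H$ that lies in no block, and so $C$ is an isolated vertex of $G$. In particular $\omega(G)\le s+2$.

A new vertex has degree at most $3s-1$, so it has $\gl\le2s+1$. A vertex of $H$ gets at most $2s$ neighbours from each block containing it, namely $s$ in $H$ and $s$ new ones. So it has degree at most $16s^2$, and $\gl\le8s^2+s$. An isolated vertex has $\gl=1$. Therefore
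\[
\kappa(G)\le\frac{s(2s+1)+2(8s^2+s)}s\le19s,
\qquad\text{whereas}\qquad
\chi_f(G)\ge\frac{s^2}{2\lceil5\ln s\rceil}.
\]
Taking $s=\lfloor k/19\rfloor$ completes the proof.
\end{proof}

Already $s=2000$ gives a counterexample to Conjecture \ref{con:ek}. For the matching upper bound we show that the vertices of high degree induce a locally sparse graph, and apply the following theorem.

\begin{theorem}[Alon, Krivelevich and Sudakov \cite{aks}]\label{thm:aks}
There is a constant $b_0$ with the following property. Let $2\le f\le D^2$. If a graph has maximum degree at most $D$ and every neighbourhood spans at most $D^2/f$ edges, then its chromatic number is at most $b_0D/\ln f$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:false}(b)]
Let $C$ be a maximal clique. Each $v\in C$ has $\gl(v)\ge|C|$ and $d(v)\le2\gl(v)$. Since $\kappa(G)\le k$, it follows that
\begin{equation}\label{eq:degsum}
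|C|\le k\qquad\text{and}\qquad\sum_{v\in C}d(v)\le2k|C| .
\end{equation}
In particular $\Delta(G)\le2k^2$.

Call a vertex \emph{heavy} if its degree is at least $k^{3/2}$, and \emph{light} if its degree is at most $4k$. As $k$ is large, no vertex is both. By (\ref{eq:degsum}), at least half of the vertices of any maximal clique are light, and a maximal clique with a heavy vertex has size at least $\sqrt k/2$. So every triangle of heavy vertices has at least $\sqrt k/4$ light common neighbours.

Fix a heavy vertex $v$. It has at most $2k^2$ light neighbours, and each of them is adjacent to both ends of at most $\binom{4k}2\le8k^2$ edges. By double counting, the heavy neighbours of $v$ span at most
\[
\frac{2k^2\cdot8k^2}{\sqrt k/4}=\frac{(2k^2)^2}{\sqrt k/16}
\]
edges. Theorem \ref{thm:aks}, with $D=2k^2$ and $f=\sqrt k/16$, colours the heavy vertices with $O(k^2/\ln k)$ colours. The other vertices can be coloured greedily with at most $k^{3/2}+1$ further colours.
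\end{proof}

\section{Averaging over an entire subgraph}\label{sec:avg}

Reed's algorithm stops only when the last vertex is coloured, and this makes it ill suited to averages over large sets. We instead start from an optimal fractional colouring and compare two of its stable sets, chosen independently. By linear programming duality, both have maximum weight for a suitable vertex weighting; see \cite{dsv,kp} for this duality in the setting of demands. The cliques in the proof below are weighted analogues of the cliques $K_T$ of Lemma \ref{lem:bias}, whose use goes back to Fajtlowicz \cite{faj}.

\begin{lemma}\label{lem:pair}
Let $H$ be a graph with positive vertex weights $w$. Let $S$ be a random stable set of maximum weight, with any distribution for which $p(v)=\p(v\in S)$ is positive for all $v$. Then
\[
\sum_{v\in V(H)}p(v)^2\,\tau_H(v)\ge\sum_{v\in V(H)}p(v).
\]
\end{lemma}

\begin{proof}
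For a maximum weight stable set $S$ and a vertex $s\in S$, let
\[
K(S,s)=\{u\in N(s): w(N(u)\cap S)=w(u)\}.
\]
Suppose that $u,u'\in K(S,s)$ are distinct and nonadjacent. Adding them to $S$ and deleting their neighbours gives a stable set. Its weight is at least $w(S)+w(s)$, because $s$ is a neighbour of both. This is impossible, so $K(S,s)\cup\{s\}$ is a clique.

For $u\in N(s)$, let $\beta_S(s,u)=1$ if $u\in K(S,s)$, and let $\beta_S(s,u)=\frac23$ otherwise. Then
\begin{equation}\label{eq:budget}
1+\sum_{u\in N(s)}\beta_S(s,u)\le1+\tfrac23d(s)+\tfrac13(\omega(s)-1)=\tau_H(s).
\end{equation}

Let $T$ be an independent copy of $S$, and let $P$ be the set of adjacent pairs $(s,u)$ with $s\in S$ and $u\in T$. By (\ref{eq:budget}) and independence,
\[
\sum_vp(v)^2\tau_H(v)=\E\sum_{s\in S}p(s)\tau_H(s)\ge\E(|S\cap T|)+\E\sum_{(s,u)\in P}\frac{p(s)}{p(u)}\,\beta_S(s,u).
\]
Exchanging $S$ and $T$ shows that the last expectation also equals $\E\sum_{(s,u)\in P}\frac{p(u)}{p(s)}\beta_T(u,s)$. We average these two expressions and apply the inequality of arithmetic and geometric means to each pair. This gives
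\begin{equation}\label{eq:sym}
\sum_vp(v)^2\tau_H(v)\ge\E\Big(|S\cap T|+\sum_{(s,u)\in P}\sqrt{\beta_S(s,u)\,\beta_T(u,s)}\Big).
\end{equation}

Now fix $S$ and $T$. The pairs in $P$ are exactly the edges of the bipartite graph $H|(S\triangle T)$. Let $B$ be the vertex set of a component of this graph. Both $S\triangle B$ and $T\triangle B$ are stable, so $w(B\cap S)=w(B\cap T)$. In particular $|B|\ge2$. We claim that the edges of this component contribute at least $|B|/2$ to the inner sum in (\ref{eq:sym}).

\vspace{.5em}\noindent{\bf Case 1}: $|B|=2$.

Write $B=\{s,u\}$ with $s\in S$ and $u\in T$. Then $N(u)\cap S=\{s\}$, $N(s)\cap T=\{u\}$ and $w(s)=w(u)$. So $\beta_S(s,u)=\beta_T(u,s)=1$, and the contribution is $1$.

\vspace{.5em}\noindent{\bf Case 2}: $|B|=3$.

The component is a path, and by symmetry we may assume that its middle vertex $u$ is in $T$. Then $N(u)\cap S=B\cap S$ has weight $w(u)$. So $\beta_S(s,u)=1$ for both ends $s$, and the contribution is at least $2\sqrt{2/3}>\frac32$.

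\vspace{.5em}\noindent{\bf Case 3}: $|B|\ge4$.

The component has at least $|B|-1$ edges, each contributing at least $\frac23$, and $\frac23(|B|-1)\ge|B|/2$.

\vspace{.5em}
This proves the claim. The random variable in (\ref{eq:sym}) is therefore at least $|S\cap T|+\frac12|S\triangle T|=\frac12(|S|+|T|)$, whose expectation is $\sum_vp(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:avg}]
Let $x$ be a positive function on $V(G)$. Let $\lambda(x)$ be the least total weight of a nonnegative weighting of the stable sets that puts weight exactly $x(v)$ on each vertex $v$. Subsets of stable sets are stable, so asking for weight at least $x(v)$ gives the same value. By duality there is a nonnegative function $w$ such that $w(R)\le1$ for every stable set $R$, and $\sum_vw(v)x(v)=\lambda(x)$.

Dividing an optimal weighting by $\lambda(x)$ gives a random stable set $R$ with $\p(v\in R)=x(v)/\lambda(x)$. Then $\E(w(R))=1$, so $w(R)=1$ with probability $1$. Let $H$ be the subgraph induced by the support of $w$. Lemma \ref{lem:pair}, applied to $R\cap V(H)$, gives
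\begin{equation}\label{eq:lambda}
\lambda(x)\le\frac{\sum_{v\in V(H)}x(v)^2\,\tau_H(v)}{\sum_{v\in V(H)}x(v)} .
\end{equation}

Taking $x=1$ in (\ref{eq:lambda}) proves (a). Taking $x(v)=1/\tau_G(v)$ and using $\tau_H\le\tau_G$ gives $\lambda(x)\le1$. Putting the spare weight on the empty set proves (b).

For (c), form $G'$ by replacing each vertex $v$ with a clique of $y(v)=3\tau(v)$ copies, where copies of adjacent vertices are adjacent. Note that $y(v)$ is an integer. Let $v'$ be a copy of $v$. By hypothesis,
\[
d_{G'}(v')+1=y(\tilde N(v))\le3k(d(v)+1).
\]
Also $\omega_{G'}(v')=y(C)$ for some maximal clique $C$ of $G$ containing $v$, so $\omega_{G'}(v')\le3k|C|\le3k\,\omega(v)$. Hence $\tau_{G'}(v')\le3k\,\tau(v)=k\,y(v)$.

Apply (b) to $G'$. The resulting stable set contains at most one copy of $v$, so it contains some copy of $v$ with probability at least $1/k$. Its projection to $G$ is a random stable set containing every vertex with probability at least $1/k$. Thus $\chi_f(G)\le k$.
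\end{proof}

\section{Conclusion}

The superlocal bound extends from edges to maximal cliques with a harmonic mean, but not with the arithmetic mean. Theorem \ref{thm:avg}(c) suggests that the arithmetic mean may become valid once closed neighbourhoods are tested as well.

\begin{question}\label{q:joint}
Suppose that $\gl$ has average at most $k$ on every maximal clique and on every closed neighbourhood of $G$. Must $\chi_f(G)\le k$?
\end{question}

Conjecture \ref{con:kp} would give a positive answer, by the proof of Theorem \ref{thm:avg}(c) with $y=2\gl$. We have not proved that conjecture, nor settled the related question in \cite[Question 1]{ek} about closed neighbourhoods in subgraphs. The coefficient $\frac23$ in Lemma \ref{lem:pair} is dictated by a component of $S\triangle T$ that is a path with weights $1,2,2,1$, since none of its three edges is helped by a clique $K(S,s)$ or $K(T,u)$. Components containing a cycle would allow the coefficient $\frac12$, so it is the trees that call for a new idea.

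For integer colouring, the natural next step is to decide whether Theorem \ref{thm:int} extends to all quasi-line graphs, as the superlocal bound does.

\end{document}
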